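\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\Hm}{\mathbb H^-}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Operator-valued free limit theorems]{Berry--Esseen bounds and asymptotic expansions in operator-valued and multivariate free limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

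\begin{abstract}
We prove a Berry--Esseen inequality of optimal order, with an absolute constant, for sums of random variables which are free over a finite-dimensional algebra. Nothing is assumed about the covariance or the regularity of the limit. A version for bounded summands holds over every tracial von Neumann algebra. For sums of free $d$-tuples we obtain Edgeworth approximations of every order $k$, with an error bounded by the Lyapunov fraction of order $k+1$, uniformly over linear matrix pencils of all sizes and up to the real axis. They give asymptotic expansions, outside a finite set, for the distribution function of every self-adjoint polynomial. Finally, under finite variance alone, the Fuglede--Kadison determinants of all pencils converge uniformly. Hence the Brown measure of every polynomial converges. In particular, free sums of non-normal operators obey the circular law.
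\end{abstract}

\maketitle

\section{Introduction}

For one self-adjoint variable the accuracy of the free central limit theorem is well understood. Berry--Esseen bounds were proved in \cite{CG08,Kar07}, and in the optimal form for non-identically distributed summands in \cite{MS26}. Edgeworth expansions are due to Chistyakov and G\"otze \cite{CG13} and to G\"otze and Reshetenko \cite{GR}.

Most applications of free probability involve several non-commuting variables, or freeness over a subalgebra $B$, and here much less is known. Speicher \cite{Sp07} raised the problem of a Berry--Esseen theorem for polynomials in free sums. He also pointed to an obstacle: estimates for Cauchy transforms control the Kolmogorov distance only if the limit law is regular. Operator-valued semicircular laws may have cusps, unbounded densities and atoms, and the equation for their Cauchy transform is unstable at such points.

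We show that no regularity is needed. The spectral mass of $b-Y$ on the positive half-line does not change when $b-Y$ is replaced by $w(b-Y)w$, with $w\in B$ positive and invertible. This freedom suffices to make the limiting Cauchy transform unitary at any given point. We then compare the functions $\tau\log(b-Y)$ rather than the Cauchy transforms, and this requires no stability estimate. The smoothing parameter of the classical method becomes an element of $B$, which is chosen by a fixed point theorem. A related normalization gives expansions of all orders and the convergence of determinants.

Section 2 recalls the earlier bounds and states ours. Section 3 collects the tools, and Section 4 develops a scheme for expansions which is uniform in the pencil. The proofs occupy Section 5. The main quoted theorems are stated in the Appendix.

\section{Results}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, let $B\subset\M$ be a unital von Neumann subalgebra, and let $E:\M\to B$ be the trace-preserving conditional expectation. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\M,\tau)$, and $x>0$ if $x$ is positive and invertible. Put $\mathbb H^\pm=\{b\in B:\pm\im b>0\}$. The letter $c$ denotes absolute constants, and $c(d)$, $c(d,k)$ depend only on their arguments.

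For a self-adjoint $Y\in L^2$ with spectral distribution $\mu_Y$, the \emph{distribution function over $B$} is
\[
F_Y(b)=\tau\big(1_{(0,\infty)}(b-Y)\big),\qquad b=b^*\in B.
\]
For real $t$ we have $F_Y(t)=\mu_Y(-\infty,t)$, so $\sup_b|F_Y-F_{Y'}|$ dominates the Kolmogorov distance $d_K(\mu_Y,\mu_{Y'})$. For $b\in\Hp$ with $\im b=v$ we put $G_Y(b)=E(b-Y)^{-1}$ and
\[
\Lambda_Y(b)=\tau\log v+\tau\log\big(v^{-1/2}(\re b-Y)v^{-1/2}+i\big),\qquad \Theta_Y=\im\Lambda_Y .
\]
For bounded $Y$ this is just $\Lambda_Y(b)=\tau\log(b-Y)$. By the spectral theorem,
\begin{equation}\label{inv}
F_Y(b)=1-\frac1\pi\lim_{t\downarrow0}\lim_{\delta\downarrow0}\Theta_Y(b-t+i\delta).
\end{equation}

Let $X_1,\dots,X_n\in L^2$ be self-adjoint and free over $B$, with $EX_j=0$. If $\dim B=\infty$ we assume that they are bounded. Put
\[
Y=\sum_jX_j,\qquad \eta(b)=\sum_jE[X_jbX_j],
\]
and let $S$ be a centered $B$-valued semicircular element with covariance $\eta$ \cite{Sh99}.

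We first recall what is known. For normalized sums, $G_Y-G_S$ is of order $n^{-1/2}$ away from the real axis \cite{Sp07,MS13}. For bounded summands there is also a coupling of this order in operator norm \cite{JL}. Banna and Mai \cite{BM} proved
\[
\|G_Y(b)-G_S(b)\|\le An^{-1/2}\|(\im b)^{-1}\|^4,\qquad d_L(\mu_Y,\mu_S)\le cA^{1/7}n^{-1/14},
\]
where $d_L$ is the L\'evy distance and $A$ depends on second and fourth moments. For polynomials in free sums they bounded the Kolmogorov distance by a power of $n$ which depends on the degree.

For $w\in B$, $w\ge0$, the covariance of $wYw$ is $\eta_w(b)=w\eta(wbw)w$. We call $w$ \emph{admissible} if $w>0$ and $\|\eta_w(b)\|_2\le\|b\|_2$ for all $b\in B$. This replaces the normalization of the variance. With $\psi(t)=\min(t^2,|t|^3)$, define
\[
\ell(w)=\sum_j\tau\,\psi(wX_jw),\qquad L=\sup_w\ell(w),\qquad \lambda=\sup_w\max_j\|wX_jw\|,
\]
where $w$ runs over the admissible elements. For such $w$ we have $\sum_j\|wX_jw\|_2^2=\tau(\eta_w(1))\le1$, so $L\le\lambda$.

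\begin{theorem}\label{BE}
\textup{(a)} If $\dim B<\infty$, then
\[
\sup_{b=b^*\in B}|F_Y(b)-F_S(b)|\le cL .
\]
\textup{(b)} For arbitrary $B$ the same supremum is at most $c\lambda$.
\end{theorem}

\begin{remark}
For $B=\C$, part (a) is the theorem of Maejima and Sakuma \cite{MS26}. If $\dim B<\infty$ and the $X_j$ are copies of $X/\sqrt n$ with $X\in L^3$, then $L=O(n^{-1/2})$, however degenerate $\eta$ may be. Indeed, $\|wXw\|_2\le1$, and all norms on the span of $BXB$ are equivalent. We do not know whether (a) holds when $\dim B=\infty$.
\end{remark}

\begin{example}
Let $W=N^{-1/2}(x_{il})$ be a self-adjoint $N\times N$ matrix whose entries $x_{il}$, $i\le l$, are $*$-free and centered. Assume $\|x_{il}\|_2=1$, $\|x_{il}\|_3^3\le\beta$, and $\tau(x_{il}^2)=0$ for $i<l$. Take $B=M_N(\C)$ with its normalized trace $\tr$, and one summand for each pair $i\le l$. Then $\eta=\tr$, and $w$ is admissible when $\tr w^4\le1$. If $w_i$ are the columns of $w$, then
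\[
\ell(w)\le8\beta N^{-5/2}\Big(\sum_i|w_i|^3\Big)^2\le8\beta N^{-1/2}(\tr w^4)^{3/2}.
\]
So for every Hermitian matrix $A$, the law of $A+W$ is within Kolmogorov distance $c\beta N^{-1/2}$ of the free convolution of $\mu_A$ with the semicircle law.
\end{example}

We turn to several variables. Let $x_j=(x_{j1},\dots,x_{jd})$, $j\le n$, be free tuples of centered self-adjoint elements of $L^2$ with $\sum_j\tau(x_{ji}x_{jl})=\delta_{il}$. Put
\[
y=\sum_jx_j,\qquad |x_j|=\Big(\sum_ix_{ji}^2\Big)^{1/2},\qquad L_m=\sum_j\tau|x_j|^m ,
\]
and let $s$ be a standard free semicircular $d$-tuple. In the \emph{identically distributed case} the $x_j$ are copies of $x/\sqrt n$ for a fixed tuple $x$. A \emph{pencil} is a $d$-tuple $a$ of Hermitian matrices of some size $N$. We write $a\cdot y=\sum_ia_i\otimes y_i$ and take $B=M_N(\C)$, so that $\eta(b)=\sum_ia_iba_i$. For a non-commutative polynomial $p$, let $m(p)$ be the sum of $1+\deg q$ over the monomials $q$ of $p$.

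\begin{corollary}\label{multi}
Put $\rho=\min\{\sum_j\tau\psi(|x_j|),\ \max_j\|\,|x_j|\,\|\}$. For all pencils $a$ and all self-adjoint polynomials $p$,
\[
\sup_b|F_{a\cdot y}(b)-F_{a\cdot s}(b)|\le c\rho,\qquad d_K(\mu_{p(y)},\mu_{p(s)})\le c\,m(p)\rho .
\]
\end{corollary}

The constant depends neither on $d$ nor on $N$. To state the expansions, we introduce for a word $u=i_1\dots i_m$ of length $|u|=m\ge1$ the notation
\[
\kappa_u=\sum_j\kappa_m(x_{ji_1},\dots,x_{ji_m}),\qquad a_u(G)=a_{i_1}Ga_{i_2}G\cdots Ga_{i_m},
\]
where $\kappa_m$ is the free cumulant. Let
\[
\Omega=\{G\in\Hm:\ \eta(-\im G)<4\im G^{-1}\}.
\]

\begin{theorem}\label{Edge}
Let $k\ge2$. There is $c_1(d,k)>0$ such that the following holds if $L_{k+1}\le c_1(d,k)$. For every pencil $a$ and every $b\in\Hp$ the equation
\[
G^{-1}+\sum_{2\le|u|\le k}\kappa_u\,a_u(G)=b
\]
has exactly one solution $G\in\Omega$, and the function
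\[
\Lambda^{(k)}(b)=\tr(bG)-1+\tr\log G^{-1}-\sum_{2\le|u|\le k}\frac{\kappa_u}{|u|}\tr\big(a_u(G)G\big)
\]
satisfies
\[
|\Theta_{a\cdot y}(b)-\im\Lambda^{(k)}(b)|\le c(d,k)L_{k+1}.
\]
If in addition $\|\,|x_j|\,\|\le(128d)^{-1}$ for all $j$, then $|\Lambda_{a\cdot y}(b)-\Lambda^{(k)}(b)|\le c(d,k)L_{k+1}$.
\end{theorem}

The error is uniform in $b$. By \eqref{inv} it therefore passes to the distribution functions, including spectral edges and singular points. Away from finitely many points we can expand in powers of $n^{-1/2}$.

\begin{corollary}\label{poly}
For every self-adjoint polynomial $p$ there is a finite set $\Sigma\subset\R$ with the following property. In the identically distributed case with $\tau|x|^{k+1}<\infty$,
\[
\mu_{p(y)}(-\infty,t)=\mu_{p(s)}(-\infty,t)+\sum_{r=1}^{k-2}\frac{Q_r(t)}{n^{r/2}}+O\big(n^{-(k-1)/2}\big)
\]
uniformly on compact subsets of $\R\setminus\Sigma$. Each $Q_r$ is real analytic in $t\notin\Sigma$ and is a polynomial in the free cumulants of $x$ of order at most $r+2$.
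\end{corollary}

\begin{remark}
Let $b(t)-a\cdot y$ be the linearization of $t-p(y)$ from Section 3.4, of size $N$, and let $G=G_{a\cdot s}(b(t+i0))$. The proof gives
\[
Q_1(t)=\frac N{3\pi}\im\sum_{i,j,l}\tau(x_ix_jx_l)\tr(a_iGa_jGa_lG),
\]
where $x_1,\dots,x_d$ here denote the components of $x$. The proof also applies with $d=N=1$, $a=1$, $b(t)=t$ and $\Sigma=\{\pm2\}$. Then $Q_1(t)=-\tau(x^3)(t^2-1)\sqrt{4-t^2}/(6\pi)$ on $(-2,2)$, as in \cite{GR}. The remainder $O(n^{-2})$, obtained there with nine moments, requires six. Since $Q_1\ne0$ when $\tau(x^3)\neq0$, the order in Theorem \ref{BE} cannot be improved.
\end{remark}

The last theorem also controls the real part of $\Lambda$ for unbounded summands. In the identically distributed case put
\[
\ve_n=\sup_{N,\,a}\ \sup_{b\in\Hp}|\Lambda_{a\cdot y}(b)-\Lambda_{a\cdot s}(b)| .
\]

\begin{theorem}\label{det}
If $\tau|x|^2<\infty$, then $\ve_n\to0$. If $\beta_4=\tau|x|^4<\infty$, then $\ve_n\le c(d)\sqrt{\beta_4/n}$ for $n\ge c(d)\beta_4$.
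\end{theorem}

Let $\Delta(A)=\exp\tau\log|A|$ be the Fuglede--Kadison determinant, and let $\nu_A=(2\pi)^{-1}\nabla_z^2\log\Delta(z-A)$ be the Brown measure; see \cite{HS} for unbounded $A$. Convergence of moments does not imply convergence of Brown measures in general.

\begin{corollary}\label{Brown}
Consider the identically distributed case with $\tau|x|^2<\infty$. Let $p$ be any polynomial and put $\delta_n=(m(p)+1)\ve_n$. For large $n$ and all $z\in\C$,
\[
e^{-\delta_n}\Delta(z-p(s))\le\Delta(z-p(y))\le e^{\delta_n}\Delta(z-p(s)),
\]
and $\nu_{p(y)}\to\nu_{p(s)}$ weakly. In particular, let $\zeta_1,\zeta_2,\dots$ be $*$-free copies of $\zeta\in L^2$ with $\tau(\zeta)=\tau(\zeta^2)=0$ and $\|\zeta\|_2=1$. Then the Brown measure of $(\zeta_1+\dots+\zeta_n)/\sqrt n$ converges to the uniform law on the unit disc.
\end{corollary}

\section{Preliminaries}

\subsection{The logarithmic transform}
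If $A\in\M$ and $\im A>0$, the spectrum of $A$ lies in the open upper half-plane, and $d\,\tau\log A=\tau(A^{-1}dA)$. Differentiation along $w^tAw^t$ gives $\tau\log(wAw)=\tau\log A+2\tau\log w$ for $w>0$. Hence $\Lambda_Y(b)=\tau\log(b-Y)$ for bounded $Y$. Lipschitz functions act continuously on the self-adjoint part of $L^2$, so $\Lambda_Y(b)$ is continuous in $Y\in L^2$. It follows that
\begin{equation}\label{cong}
\Theta_{wYw}(wbw)=\Theta_Y(b),\qquad w\in B,\ w>0 .
\end{equation}
Let $\rk A$ be the trace of the range projection of $A$. The rank inequality $d_K(\mu_A,\mu_{A'})\le\rk(A-A')$, and the fact that $\arg(t+i)$ has total variation $\pi$, give
\begin{equation}\label{rank}
|\Theta_Y(b)-\Theta_{Y'}(b)|\le\pi\rk(Y-Y').
\end{equation}

For $e,h\in B$ with $h\ge0$, we write $e\prec h$ if $\pm\re e\le h/4$ and $\pm\im e\le h/4$. The next lemma is our smoothing inequality. It needs a bound on the Cauchy transform at one point only.

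\begin{lemma}\label{smooth}
Let $Z\in\M$ be self-adjoint, $b\in\Hp$ and $e\prec h$. If $\|G_Z(b+ih+e)\|\le1$, then
\[
|\Theta_Z(b+ih+e)-\Theta_Z(b)|\le10\,\tau(h).
\]
\end{lemma}

\begin{proof}
Suppose that $\im A>0$ and $\im A\ge th$ with $t>0$, and put $Q=h^{1/2}A^{-1}h^{1/2}$. Since $-\im A^{-1}=(A^{-1})^*(\im A)A^{-1}$,
\begin{equation}\label{ward}
tQ^*Q\le-\im Q,\qquad\text{hence}\qquad\|Q\|\le1/t .
\end{equation}
Write $e=h^{1/2}e_0h^{1/2}$ with $e_0\in B$, $\|e_0\|\le1/2$. For $0\le t\le1$ put
\[
Q_t=h^{1/2}(b+ih+(1-t)e-Z)^{-1}h^{1/2}.
\]
By assumption $\|EQ_0\|_1\le\tau(h)$. By \eqref{ward}, $\|Q_0\|\le4/3$ and $\|Q_0\|_2^2\le\frac43\tau(h)$. The resolvent identity $Q_t=Q_0+tQ_0e_0Q_t$ gives first $\|Q_t\|_2\le3\|Q_0\|_2$ and then $\|Q_t-Q_0\|_1\le2\tau(h)$. Thus $\|EQ_t\|_1\le3\tau(h)$, and
\[
|\Lambda_Z(b+ih+e)-\Lambda_Z(b+ih)|\le\sup_t|\tau(e_0Q_t)|\le\tfrac32\tau(h).
\]
The function $g(z)=\Lambda_Z(b+zh)$ is holomorphic near the closed upper half-plane. By \eqref{ward}, $\im g'\le0$ and $|g'(z)|\le1/\im z$. So $g'(z)=\int(z-t)^{-1}\nu(dt)$ for a finite positive measure $\nu$. Integrating from $0$ to $i$, we find
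\[
|\im g(i)-\im g(0)-\re g'(i)|=\Big|\int\Big(\arctan\frac1t-\frac t{1+t^2}\Big)\nu(dt)\Big|\le\frac\pi2\int\frac{\nu(dt)}{1+t^2}.
\]
The last integral equals $|\im g'(i)|$, and $|g'(i)|=|\tau(Q_1)|\le3\tau(h)$. It remains to note that $\frac32+3(1+\frac\pi2)<10$.
\end{proof}

\subsection{Free convolution}
For scalar versions of the following formula see \cite{BZ,CBG}.

\begin{lemma}\label{add}
Let $Z_1,\dots,Z_n\in\M$ be self-adjoint and free over $B$, with sum $Z$. Let $G\in\Hm$ and $r_j\in B$. Assume that $\omega_j=G^{-1}+r_j$ and $b=G^{-1}+\sum_jr_j$ lie in $\Hp$, and that $G_{Z_j}(\omega_j)=G$ for all $j$. Then $G_Z(b)=G$ and
\begin{equation}\label{addf}
\Lambda_Z(b)-\tau\log G^{-1}=\sum_j\big(\Lambda_{Z_j}(\omega_j)-\tau\log G^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{sub}, $\im r_j\le0$. Hence all the points $G^{-1}+r_1+\dots+r_l$ lie in $\Hp$, and by induction we may assume $n=2$. Then $\omega_1$ solves the fixed point equation of Theorem \ref{sub}, and symmetrically for $\omega_2$. So $\omega_j=\omega_j(b)$ and $G=G_Z(b)$.

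Now let $b$ vary in $\Hp$. The function
\[
\Lambda_{Z_1}(\omega_1(b))+\Lambda_{Z_2}(\omega_2(b))-\tau\log(\omega_1(b)+\omega_2(b)-b)
\]
has differential $\tau(G_Z(b)\,db)$, as does $\Lambda_Z$. By the Neumann series, $G_{Z_j}(\omega)^{-1}-\omega$ is bounded for $\im\omega$ large. Thus $\omega_j(it)=it+O(1)$, and both functions equal $\log(it)+o(1)$ at $b=it$ as $t\to\infty$. They therefore coincide.
\end{proof}

\subsection{Semicircular elements}
By \cite{HRS}, $G=G_S(b)$ is the only solution in $\Hm$ of
\begin{equation}\label{dyson}
G^{-1}+\eta(G)=b .
\end{equation}
Since $\tau(b_1\eta(b_2))=\tau(\eta(b_1)b_2)$, a comparison of differentials and of the behaviour at infinity gives the known formula (compare \cite{Kar26})
\begin{equation}\label{LS}
\Lambda_S(b)=\tau\log G^{-1}+\tfrac12\tau(G\eta(G)).
\end{equation}

For $G\in\Hm$ put $C=-\im G$ and $A=C^{-1/2}(\re G)C^{-1/2}$, and define $w>0$ by $w^2=C^{1/2}(1+A^2)^{1/2}C^{1/2}$. Then $Gw^{-2}G^*=w^2$. Hence
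\begin{equation}\label{polar}
G=wUw\quad\text{with $U$ unitary},
\end{equation}
and $(w,U)$ depends continuously on $G$. This is the balanced polar decomposition of Ajanki, Erd\H os and Kr\"uger \cite{AEK}. The next observation is also theirs.

\begin{lemma}\label{adm}
If $G_S(b)=wUw$ as in \eqref{polar}, then $w$ is admissible and $w(\im b)w\le1$.
\end{lemma}

\begin{proof}
Equation \eqref{dyson} reads $U^{-1}+\eta_w(U)=wbw$. Put $v=\im U^{-1}=-\im U$, so that $0<v\le1$. Taking imaginary parts gives $v=\eta_w(v)+w(\im b)w$. In particular $\eta_w(v)\le v$, so the powers of the positive map $\eta_w$ are uniformly bounded on $B$. As $\eta_w$ is symmetric in $L^2$, for $\xi\in B$ with $\|\xi\|_2=1$ we have $\|\eta_w(\xi)\|_2\le\|\eta_w^{2^m}(\xi)\|_2^{2^{-m}}$. Let $m\to\infty$.
\end{proof}

\subsection{Linearization}
We use the standard linearization (see \cite{BMS}) in the following form. A monomial of degree $l$ is the upper right entry of $(1-J)^{-1}$, where $J$ has size $l+1$ and carries the letters of the monomial on its superdiagonal. Taking direct sums, we write
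\begin{equation}\label{real}
p=f(1-J)^{-1}g .
\end{equation}
Here $J$ is strictly upper triangular of size $m=m(p)$ and linear in the variables, $f$ is a constant row and $g$ a constant column. For $p=p^*$ define a pencil of size $N=2m+1$ by
\[
b(z)-a\cdot y=\begin{pmatrix}z&f/2&g^*\\ f^*/2&0&1-J(y)^*\\ g&1-J(y)&0\end{pmatrix}.
\]
The Schur complement of the lower right block is $z-p(y)$. This block is invertible among the affiliated operators and is unitarily equivalent to its negative. By Sylvester's law of inertia,
\begin{equation}\label{lin}
N\,F_{a\cdot y}(b(t))=\mu_{p(y)}(-\infty,t)+m,\qquad t\in\R .
\end{equation}

\section{A uniform scheme for asymptotic expansions}

Let $\mathcal T$ be the real Banach space of complex families $\theta=(\theta_u)$, indexed by non-empty words, which are invariant under cyclic rotation of $u$, are conjugated by reversal of $u$, and satisfy
\[
\|\theta\|=\sum_u4^{|u|}|\theta_u|<\infty .
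\]
The free cumulants of a self-adjoint tuple have both symmetries. Fix a pencil $a$ and put
\begin{align*}
R_\theta(G)&=\eta(G)+\sum_u\theta_ua_u(G),\qquad K_\theta(G)=G^{-1}+R_\theta(G),\\
H_\theta(G)&=\tfrac12\tr(\eta(G)G)+\sum_u\frac{\theta_u}{|u|}\tr\big(a_u(G)G\big).
\end{align*}
For $d=N=1$, such perturbations of the semicircular $R$-transform were studied by Bercovici and Voiculescu \cite{BV95}. The point of the next statement is that its constants do not depend on the pencil.

\begin{proposition}\label{scheme}
Let $\|\theta\|<1/2$. For every $b\in\Hp$ the equation $K_\theta(G)=b$ has exactly one solution $G=G_\theta(b)$ in $\Omega$. It is holomorphic in $b$ and smooth in $(b,\theta)$. Put
\[
\Lambda_\theta(b)=\tr(bG)-1+\tr\log G^{-1}-H_\theta(G),\qquad G=G_\theta(b).
\]
\textup{(i)} If also $\|\theta'\|<1/2$, then $|\Lambda_\theta(b)-\Lambda_{\theta'}(b)|\le\|\theta-\theta'\|$.

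\noindent\textup{(ii)} If the free cumulants of a bounded self-adjoint tuple $y'$ are those of $s$ plus $\theta$, then $\Lambda_{a\cdot y'}=\Lambda_\theta$.
\end{proposition}

\begin{proof}
For $G\in\Omega$ put $v=\im G^{-1}$ and $C=-\im G=GvG^*$. Define
\begin{equation}\label{alpha}
\alpha_i=v^{-1/2}a_iGv^{1/2},\qquad\alpha_u=\alpha_{i_1}\cdots\alpha_{i_m}.
\end{equation}
Then $\sum_i\alpha_i\alpha_i^*=v^{-1/2}\eta(C)v^{-1/2}<4$, so $\|\alpha_i\|\le2$. Moreover,
\begin{equation}\label{words}
a_u(G)=v^{1/2}\alpha_{i_1}\cdots\alpha_{i_{m-1}}v^{-1/2}a_{i_m},\qquad|\tr(a_u(G)G)|=|\tr\alpha_u|\le2^{|u|}.
\end{equation}
So all the series converge locally uniformly on $\Omega$.

The adjoint of $\sum\theta_ua_u(G)$ is $\sum\theta_ua_u(G^*)$. Replacing $G$ by $G^*$ in one position at a time, we obtain
\[
v^{-1/2}\Big(\im\sum_u\theta_ua_u(G)\Big)v^{-1/2}=-\sum_u\theta_u\sum_{l=1}^{m-1}\alpha_{i_1}\cdots\alpha_{i_l}\,\alpha_{i_{l+1}}^*\cdots\alpha_{i_m}^* ,
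\]
where $u=i_1\dots i_m$. The right side has norm at most $\|\theta\|$. Hence, if $K_\theta(G)=b\in\Hp$, then
\begin{equation}\label{apriori}
\tfrac12v\le\im b+\eta(C)\le\tfrac32v .
\end{equation}

Let $b$ range over a compact subset of $\Hp$. By the right inequality in \eqref{apriori}, $v^{-1}$ is bounded, and so is $G$, because $\|G\|\le\|v^{-1}\|$. By the left inequality $v$ is bounded. By \eqref{words}, $G^{-1}=b-R_\theta(G)$ is bounded. Finally $\eta(C)\le\frac32v$. Thus the solutions stay in a compact subset of $\Omega$. In other words,
\[
K_\theta:\ \Omega\cap K_\theta^{-1}(\Hp)\longrightarrow\Hp
\]
is a proper holomorphic map.

Let $t$ be large and $\|b-it\|<1$. The series $R_\theta$ converges near $0$, so $G\mapsto(b-R_\theta(G))^{-1}$ is a contraction of the ball $\|G\|\le2/t$. Its fixed point satisfies $G^{-1}=it+O(1)$ and hence lies in $\Omega$. By \eqref{apriori}, every solution in $\Omega$ lies in this ball. So all points of an open subset of $\Hp$ have exactly one preimage. By Theorem \ref{proper}, applied to each component, the domain is connected and $K_\theta$ is biholomorphic. Smoothness in $(b,\theta)$ follows from the implicit function theorem.

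By cyclic invariance $dH_\theta=\tr(R_\theta(G)\,dG)$. So the expression defining $\Lambda_\theta$ is stationary in $G$ at $G_\theta(b)$, and
\begin{equation}\label{env}
d\Lambda_\theta(b)=\tr(G\,db)-\sum_u\frac{d\theta_u}{|u|}\tr\big(a_u(G)G\big).
\end{equation}
Together with \eqref{words}, this proves (i).

In (ii), the $M_N(\C)$-valued $R$-transform of $a\cdot y'$ is $R_\theta$; see \cite[Chapter 9]{MiSp}. This means that $K_\theta(G_{a\cdot y'}(b))=b$ for small $\|b^{-1}\|$. Thus $G_{a\cdot y'}=G_\theta$ near $it$ for large $t$, and then on all of $\Hp$. By \eqref{env}, $\Lambda_{a\cdot y'}-\Lambda_\theta$ is constant in $b$. It tends to $0$ at $b=it$ as $t\to\infty$.
\end{proof}

\section{Proofs of results}

\subsection{Truncation}
Let $w\in B$ be positive, not necessarily invertible, and let $U\in B$ be unitary. Put
\[
X_j^w=wX_jw,\qquad Z_j=\chi(X_j^w),\qquad\ell_j=\tau\psi(X_j^w),
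\]
where $\chi(t)$ is the point of $[-\frac1{20},\frac1{20}]$ nearest to $t$. By functional calculus, with $W_j=X_j^w-Z_j$,
\begin{equation}\label{trunc}
\|Z_j\|_3^3\le\ell_j,\qquad\rk W_j\le c\ell_j,\qquad\|W_j\|_p^p\le c\ell_j\quad(1\le p\le2).
\end{equation}
The next lemma evaluates the $R$-transform of $Z_j$ at $U$.

\begin{lemma}\label{R}
There is a unique $r_j\in B$ with $\|r_j\|\le1/10$ such that $V_j=Z_j-r_j$ satisfies
\begin{equation}\label{cpa}
E\big[V_j(1-UV_j)^{-1}\big]=0 .
\end{equation}
Put $e_j=e_j(w,U)=r_j-E[X_j^wUX_j^w]$. Then:

\noindent\textup{(i)} $\|V_j\|_3^3+\|V_jUV_j-X_j^wUX_j^w\|_1+\|e_j\|_1\le c\ell_j$.

\noindent\textup{(ii)} $e_j\in qBq$, where $q$ is the range projection of $w$. If $\dim B<\infty$, then $e_j$ is continuous in $(w,U)$.

\noindent\textup{(iii)} If $\|X_j^w\|\le\lambda\le1/20$, then $e_j\prec20\lambda\,E(X_j^w)^2$.
\end{lemma}

\begin{proof}
We drop the index $j$. Equation \eqref{cpa} is equivalent to
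\begin{equation}\label{fix}
r=EZ+E\big[VUV(1-UV)^{-1}\big],\qquad V=Z-r .
\end{equation}
Let $\|Z\|\le t\le1/20$. On the ball $\|r\|\le2t$ we have $\|V\|\le3t\le0.15$. There the right side has norm at most $t+9t^2/0.85\le2t$ and Lipschitz constant at most $0.85^{-2}-1<1$. So there is a unique solution, and $\|r\|\le2\|Z\|$.

The right side of \eqref{fix} preserves $qBq$. On bounded sets it is jointly continuous in $(r,Z,U)$ for the $L^2$ norm, and $Z$ is $L^2$-continuous in $w$. If $\dim B<\infty$, uniqueness and compactness give the continuity of $r$. This proves (ii).

From \eqref{fix} we get $\|V\|_3\le2\|Z\|_3+0.18\|V\|_3$, so $\|V\|_3^3\le c\ell$. Since $EZ=-EW$, \eqref{trunc} and \eqref{fix} give
\[
\|r\|_{3/2}\le\|W\|_{3/2}+c\|V\|_3^2\le c\ell^{2/3}.
\]
By H\"older's inequality,
\begin{align*}
\|VUV-ZUZ\|_1&\le\|r\|_{3/2}(\|V\|_3+\|Z\|_3)\le c\ell,\\
\|X^wUX^w-ZUZ\|_1&\le2\|W\|_1\|Z\|+\|W\|_2^2\le c\ell .
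\end{align*}
Now (i) follows from
\[
e=-EW+E[VUV-X^wUX^w]+E[V(UV)^2(1-UV)^{-1}].
\]

In (iii) we have $Z=X^w$ and $EZ=0$. Put $\sigma=EZ^2$ and $D=(1-UV)^{-1}-1$, so that $\|D\|\le4\lambda$. Equation \eqref{cpa} gives $ED=0$ and then $r=E[ZD]$. By the Kadison--Schwarz inequality, $rr^*\le16\lambda^2\sigma$. Using $V(1-UV)^{-1}=(1-VU)^{-1}V$, we get $r^*r\le16\lambda^2\sigma$ in the same way. By \eqref{fix},
\[
e=rUr+E[V(DU)V].
\]
The real and imaginary parts of any product $A_1A_2A_3$ lie between $\pm\frac12\|A_2\|(A_1A_1^*+A_3^*A_3)$. Also $E[VV^*]=\sigma+rr^*$ and $E[V^*V]=\sigma+r^*r$. Therefore $\pm\re e$ and $\pm\im e$ are at most $(16\lambda^2+4\lambda(1+16\lambda^2))\sigma\le5\lambda\sigma$.
\end{proof}

\subsection{Comparison at one point}

\begin{proposition}\label{comp}
Let $b\in\Hp$ and $h\in B$, $h\ge0$. Let $w>0$ and a unitary $U$ satisfy
\begin{equation}\label{selfc}
G_S(b+iw^{-1}hw^{-1})=wUw .
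\end{equation}
Assume that $e_j=e_j(w,U)\prec h$ for all $j$, and that $e=\sum_je_j\prec h$. Then
\[
|\Theta_Y(b)-\Theta_S(b)|\le c\,(\ell(w)+\tau(h)).
\]
\end{proposition}

\begin{proof}
Put $b'=wbw$, $S'=wSw$ and $Z=\sum_jZ_j$. By \eqref{selfc} and \eqref{dyson},
\[
G_{S'}(b'+ih)=U,\qquad U^{-1}+\eta_w(U)=b'+ih .
\]
Hence $U^{-1}+\sum_jr_j=b'+ih+e\in\Hp$. Since $\im U<0$ and $e_j\prec h$, also
\[
\omega_j=U^{-1}+r_j=b'+ih+e_j-\sum_{l\ne j}E[X_l^wUX_l^w]\in\Hp .
\]
By \eqref{cpa}, $G_{Z_j}(\omega_j)=E[(1-UV_j)^{-1}]U=U$. So Lemma \ref{add} applies, and $G_Z(b'+ih+e)=U$.

The segment from $U^{-1}$ to $\omega_j-Z_j=U^{-1}-V_j$ consists of elements with positive imaginary part. Integrating along it, we get
\[
\Lambda_{Z_j}(\omega_j)-\tau\log U^{-1}=-\sum_{m\ge1}\frac1m\tau\big((UV_j)^m\big)=\sum_{m\ge2}\Big(1-\frac1m\Big)\tau\big((UV_j)^m\big),
\]
where the second equality uses \eqref{cpa}. By Lemma \ref{R}(i), this equals $\frac12\tau(UX_j^wUX_j^w)$ up to an error $c\ell_j$. We sum over $j$ and compare \eqref{addf} with \eqref{LS}:
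\[
|\Lambda_Z(b'+ih+e)-\Lambda_{S'}(b'+ih)|\le c\,\ell(w).
\]
Lemma \ref{smooth} applies to $Z$, and also to $S'$ with $e=0$. It gives
\[
|\Theta_Z(b')-\Theta_{S'}(b')|\le c\,\ell(w)+20\tau(h).
\]
By \eqref{rank} and \eqref{trunc} we may replace $Z$ by $wYw$. Now apply \eqref{cong}.
\end{proof}

\subsection{Proofs of Theorem \ref{BE} and Corollary \ref{multi}}
By \eqref{inv} it suffices to bound $|\Theta_Y(b)-\Theta_S(b)|$ for a fixed $b\in\Hp$. In Proposition \ref{comp} the errors $e_j$ depend on $(w,U)$, which in turn depends on $h$. We therefore have to solve a fixed point problem.

\begin{proof}[Proof of Theorem \ref{BE}(a)]
Put
\[
h(w,U)=4\sum_j\big(|\re e_j(w,U)|+|\im e_j(w,U)|\big).
\]
Then $e_j\prec h(w,U)$ and $\sum_je_j\prec h(w,U)$. By Lemma \ref{R}(i), $\tau(h(w,U))\le c\,\ell(w)$. For $\xi\in B$, $\xi\ge0$, decompose $G_S(b+i\xi)=wUw$ as in \eqref{polar} and set
\[
\Phi(\xi)=w^{-1}h(w,U)w^{-1}.
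\]
This is a continuous self-map of the positive cone of $B$.

We claim that the solutions of $\xi=t\Phi(\xi)$, $0\le t\le1$, form a bounded set. By \eqref{dyson} and Lemma \ref{adm}, each solution gives a triple $(w,U,t)$ with
\begin{equation}\label{triple}
U^{-1}=wbw+it\,h(w,U)-\eta_w(U),\qquad w(\im b)w\le1 .
\end{equation}
Consider all triples satisfying \eqref{triple} with $w\ge0$, $U$ unitary and $t\in[0,1]$. By Lemma \ref{R}(ii) they form a compact set. For each of them the right side of the equation lies in $qBq$, where $q$ is the range projection of $w$. The left side is unitary, so $q=1$ and $w$ is invertible. By compactness $w^{-1}h(w,U)w^{-1}$ is bounded on this set, say by $R$ in norm. The claim follows.

By Brouwer's theorem, the map $\xi\mapsto\min\{1,(R+1)/\|\Phi(\xi)\|\}\,\Phi(\xi)$ has a fixed point in $\{\xi\ge0:\|\xi\|\le R+1\}$. By the claim its norm is at most $R$, so it is a fixed point of $\Phi$. Thus \eqref{selfc} holds with $h=h(w,U)$, and $w$ is admissible by Lemma \ref{adm}. Proposition \ref{comp} gives the bound $c\,\ell(w)\le cL$.
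\end{proof}

\begin{proof}[Proof of Theorem \ref{BE}(b)]
We may assume $\lambda\le1/20$. Put $\ve=20\lambda$. It suffices to find $G=wUw\in\Hm$ with
\begin{equation}\label{moddyson}
G^{-1}+\eta(G)=b+i\ve\eta(w^2).
\end{equation}
Indeed, \eqref{selfc} then holds with $h=\ve\eta_w(1)$, and $w$ is admissible by Lemma \ref{adm}. Lemma \ref{R}(iii) supplies the other hypotheses of Proposition \ref{comp}, and $\ell(w)+\tau(h)\le21\lambda$.

As in \cite{HRS} we use the Earle--Hamilton theorem. Since $w^2$ is not holomorphic in $G$, we double the variables and use the geometric mean of accretive operators \cite{Dr}:
\[
g(\xi_1,\xi_2)=\frac2\pi\int_0^\infty(t^2\xi_1+\xi_2)^{-1}dt .
\]
Choose a number $\delta>0$ with $\im b\ge2\delta$. On the set $\re\xi_1,\re\xi_2>\delta$ the function $g$ is holomorphic, with $\re g\ge0$ and $\|g\|\le1/\delta$. Consider the map
\[
(\xi_1,\xi_2)\mapsto\big(-ib+\eta(\xi_1^{-1}+\ve g(\xi_1,\xi_2)),\ \ ib^*+\eta(\xi_2^{-1}+\ve g(\xi_1,\xi_2))\big).
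\]
Both components have real part at least $2\delta$ and norm at most $R=\|b\|+2\|\eta\|/\delta$. By Theorem \ref{EH} the map has a unique fixed point in $\{\re\xi_l>\delta,\ \|\xi_l\|<R+1\}$.

The substitution $t\mapsto1/t$ shows that $g(\xi_2^*,\xi_1^*)=g(\xi_1,\xi_2)^*$. So $(\xi_2^*,\xi_1^*)$ is also a fixed point, and $\xi_2=\xi_1^*$. Write $G=-i\xi_1^{-1}=wUw$. Then $\xi_1=w^{-1}U_1w^{-1}$, where $U_1=-iU^{-1}$ is unitary with positive real part. For a scalar $z$ with $|z|=1$ and $\re z>0$ we have $g(z,\bar z)=1$. Hence $g(\xi_1,\xi_1^*)=w\,g(U_1,U_1^*)\,w=w^2$. The first fixed point equation, multiplied by $i$, is now \eqref{moddyson}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
The elements $X_j=a\cdot x_j$ are free over $M_N(\C)$. Let $w$ be admissible and put $a_i'=wa_iw$. Admissibility says that $\|\sum_ia_i'\otimes\overline{a_i'}\|\le1$. By Theorem \ref{Haa}, $\|a'\cdot z\|\le\|\,|z|\,\|$ for every bounded self-adjoint tuple $z$. Hence $\lambda\le\max_j\|\,|x_j|\,\|$.

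Let $q=1_{[0,t]}(|x_j|)$. Then $\|a'\cdot qx_jq\|\le t$ and $\rk(a'\cdot x_j-a'\cdot qx_jq)\le2\tau(1-q)$. So the spectral mass of $|a'\cdot x_j|$ on $(t,\infty)$ is at most twice that of $|x_j|$. Integration against $d\psi(t)$ gives $L\le2\sum_j\tau\psi(|x_j|)$. Now apply Theorem \ref{BE} and \eqref{lin}.
\end{proof}

\subsection{Proofs of Theorem \ref{Edge} and Corollary \ref{poly}}

\begin{proof}[Proof of Theorem \ref{Edge}]
There are at most $4^m$ non-crossing partitions of $m$ points, and their M\"obius function is bounded by $4^m$. So H\"older's inequality gives
\begin{equation}\label{cum}
|\kappa_m(z_1,\dots,z_m)|\le16^m\max_i\|z_i\|_m^m .
\end{equation}
Put $\theta_u=\kappa_u$ for $3\le|u|\le k$, and $\theta_u=0$ otherwise. We have $\|x_{ji}\|_m\le\|\,|x_j|\,\|_m$ and $L_2=d$. H\"older's inequality gives $L_m\le d\,L_{k+1}^{(m-2)/(k-1)}$ for $3\le m\le k$. Thus $\|\theta\|<1/4$ if $c_1(d,k)\le1$ is small enough. Proposition \ref{scheme} provides the solution $G$, and $\Lambda^{(k)}=\Lambda_\theta$.

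Put $t=(128d)^{-1}$, $\beta_j=\tau|x_j|^{k+1}\le1$ and
\[
q_j=1_{[0,t]}(|x_j|),\qquad x_j'=q_jx_jq_j,\qquad y'=\sum_jx_j' .
\]
Then $\tau(1-q_j)\le t^{-k-1}\beta_j$. Let $\theta'$ be the difference of the free cumulants of $y'$ and of $s$. For $m>k$ we have $\|x_{ji}'\|_m^m\le t^{m-k-1}\beta_j$. By \eqref{cum} and the additivity of cumulants,
\[
\sum_{|u|>k}4^{|u|}|\theta_u'|\le t^{-k-1}L_{k+1}\sum_{m>k}(64dt)^m\le t^{-k-1}L_{k+1}.
\]
Now let $m\le k$. Since $x_{ji}-x_{ji}'=(1-q_j)x_{ji}+q_jx_{ji}(1-q_j)$, corresponding moments of order $m$ of $x_j$ and $x_j'$ differ by at most
\[
2m\,\beta_j^{m/(k+1)}\tau(1-q_j)^{1-m/(k+1)}\le c(d,k)\beta_j .
\]
These moments have modulus at most $1$, and the cumulants are polynomials in them. So the cumulants of order at most $k$ also differ by at most $c(d,k)\beta_j$. Altogether,
\[
\|\theta'-\theta\|\le c(d,k)L_{k+1},
\]
which is less than $1/4$ if $c_1(d,k)$ is small. By Proposition \ref{scheme},
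\[
|\Lambda_{a\cdot y'}(b)-\Lambda^{(k)}(b)|\le c(d,k)L_{k+1}.
\]
If $\|\,|x_j|\,\|\le t$ for all $j$, then $y'=y$. In general $\rk(a\cdot y-a\cdot y')\le2t^{-k-1}L_{k+1}$, and \eqref{rank} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
We use the pencil of Section 3.4. For $\im z>0$ the operator $b(z)-a\cdot s$ has a bounded inverse. So $G_{a\cdot s}$ is holomorphic on a ball around $b(z)$ in $M_N(\C)$. This ball meets $\Hp$, hence $(b-\eta(G_{a\cdot s}(b)))G_{a\cdot s}(b)=1$ on it, that is, $K_0(G_{a\cdot s}(b))=b$. Differentiation shows that the Jacobian of $K_0$ is invertible at $G(z)=G_{a\cdot s}(b(z))$.

Being a non-singular solution of a polynomial system, $G(z)$ is an algebraic function of $z$. So are $G(z)^{-1}$ and the Jacobian determinant, which is not zero. Hence there is a finite set $\Sigma$, depending only on $p$, such that $G(z)$ continues holomorphically across each $t_0\in\R\setminus\Sigma$, with invertible value and invertible Jacobian.

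Fix such a $t_0$. Let $\theta$ range over the finite-dimensional subspace of $\mathcal T$ supported on $3\le|u|\le k$. By the implicit function theorem there is a neighbourhood $O$ of $G(t_0)$ with the following property. For $(z,\delta,\theta)$ in a ball around $(t_0,0,0)$, the equation $K_\theta(\Gamma)=b(z)+i\delta$ has exactly one solution $\Gamma(z,\delta,\theta)$ in $O$, and $\Gamma$ is real analytic.

Consider the convex part $\im z\ge0$, $\delta>0$ of this ball. There the set where $G_\theta(b(z)+i\delta)=\Gamma(z,\delta,\theta)$ is relatively closed. It is relatively open, since it is also the set where $G_\theta(b(z)+i\delta)\in O$. It is not empty: take $\theta=0$, $z$ near $t_0$ with $\im z>0$, and $\delta$ small. So the two solutions agree throughout this part. By \eqref{env}, for real $t$ near $t_0$,
\[
\lim_{\delta\downarrow0}(\Lambda_0-\Lambda_\theta)(b(t)+i\delta)=D(t,\theta):=\int_0^1\sum_u\frac{\theta_u}{|u|}\tr\big(a_u(\Gamma)\Gamma\big)\Big|_{\Gamma=\Gamma(t,0,r\theta)}dr .
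\]
The function $D$ is real analytic near $(t_0,0)$.

Take $\theta_u=\kappa_u$. This is $n^{-(|u|-2)/2}$ times the corresponding cumulant of $x$, and $L_{k+1}=n^{-(k-1)/2}\tau|x|^{k+1}$. If $t$ is not an atom of $\mu_{p(y)}$, then $b(t)-a\cdot y$ has no kernel, so $\Theta_{a\cdot y}(b(t)+i\delta)\to\pi(1-F_{a\cdot y}(b(t)))$. The same holds for $s$. Theorem \ref{Edge} and \eqref{lin} now give, uniformly near $t_0$,
\[
\mu_{p(y)}(-\infty,t)-\mu_{p(s)}(-\infty,t)=\frac N\pi\im D(t,\theta)+O\big(n^{-(k-1)/2}\big).
\]
By left continuity this holds at the atoms too. Taylor's formula in $\theta$ finishes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{det} and Corollary \ref{Brown}}
Perturbations of small rank can change a determinant arbitrarily, so \eqref{rank} is of no use here. We interpolate between $x$ and $s$ instead.

\begin{proof}[Proof of Theorem \ref{det}]
Let $n\ge2$ and take $s$ free from $x$. List the components of $x$ and $s$ as $\xi_1,\dots,\xi_{2d}$, and put $\xi_0=1$. For bounded elements $f_1,\dots,f_{2d}$ define
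\[
\gamma=\max_i\|\xi_i-f_i\|_2+n^{-1/2}\max_{i,\ 0\le l\le2d}\|\xi_lf_i\|_2 .
\]
We show that there is $\gamma_0(d)>0$ such that
\begin{equation}\label{gam}
\gamma<\gamma_0(d)\quad\Longrightarrow\quad\ve_n\le c(d)\gamma .
\end{equation}
The infimum of $\gamma$ over the $f_i$ tends to $0$ as $n\to\infty$. If $\beta_4<\infty$, letting $f_i\to\xi_i$ in $L^4$ shows that it is at most $\sqrt{2\beta_4/n}$. So \eqref{gam} implies the theorem.

For fixed $n,a,b$ and $f_i$, both $\gamma$ and $\Lambda_{a\cdot y}(b)$ are continuous in $x\in L^2$. Moreover, $x$ is an $L^2$ limit of bounded centered orthonormal self-adjoint tuples in the algebra it generates. We may therefore assume that $x$ is bounded.

For $0\le\varphi\le\pi/2$ put $z=x\cos\varphi+s\sin\varphi$, and let $\dot z$ be its derivative. Then $\tau(z_lz_i)=\delta_{li}$ and $\tau(z_l\dot z_i)=0$. Put $X=n^{-1/2}a\cdot z$. Let $Y_\varphi$ be the sum of the $n$ copies of $X$ formed from free copies of $(x,s)$. Then $Y_0$ and $Y_{\pi/2}$ are distributed as $a\cdot y$ and $a\cdot s$.

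Put $G=G_{Y_\varphi}(b)$. By Theorem \ref{sub}, the conditional expectation of $(b-Y_\varphi)^{-1}$ onto the algebra of one copy is $P=(\omega-X)^{-1}$, with the same $\omega\in\Hp$ for all copies. Applying $E$ to $(b-Y_\varphi)(b-Y_\varphi)^{-1}=1$ gives $bG-n(\omega G-1)=1$. Thus
\[
n\omega=b+(n-1)G^{-1},\qquad\im\omega\ge(1-1/n)v,\quad\text{where }v=\im G^{-1}.
\]
Define $T$ by $P=Gv^{1/2}(1+T)v^{-1/2}$. Then $ET=0$, and
\[
GvG^*=-\im G=E[P(\im\omega)P^*]\ge(1-1/n)\,Gv^{1/2}(1+E[TT^*])v^{1/2}G^* .
\]
Hence $E[TT^*]\le1/(n-1)\le2/n$. By the Cauchy--Schwarz inequality for $E$,
\begin{equation}\label{CS}
\|E[T(\alpha\otimes g)]\|\le\sqrt{2/n}\,\|\alpha\|\,\|g\|_2
\end{equation}
for every matrix $\alpha$ and every $g\in L^2$.

Define $\alpha_i$ by \eqref{alpha} and put
\[
K=\sum_i\|\alpha_i\|,\qquad A=n^{-1/2}\sum_i\alpha_i\otimes z_i,\qquad r=v^{-1/2}\omega Gv^{1/2}-1 .
\]
The identity $P(\omega-X)=1$ becomes $(1+T)(1+r-A)=1$, that is,
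\begin{equation}\label{T}
T=A-r+TA-Tr .
\end{equation}
Applying $E$, we get $r=E[TA]$, so $\|r\|\le\sqrt2K/n$. Consider the linear map
\[
D(g)=\sqrt n\,E[T(1\otimes g)]-\sum_l\tau(z_lg)\,\alpha_l .
\]
By \eqref{CS}, $\|D(g)\|\le(\sqrt2+K)\|g\|_2$. By \eqref{T},
\[
D(f_i)=\sqrt n\,\big(E[TA(1\otimes f_i)]-\tau(f_i)r-E[T(r\otimes f_i)]\big),
\]
so \eqref{CS} gives $\|D(f_i)\|\le cKn^{-1/2}\max_l\|\xi_lf_i\|_2$. Therefore $\|D(\xi_i)\|\le c(1+K)\gamma$ for $1\le i\le2d$, and the same bound holds for $D(z_i)$ and $D(\dot z_i)$.

The bound for $D(z_i)$, together with \eqref{CS}, gives $\|\alpha_i\|\le\sqrt2+c(1+K)\gamma$. Summing over $i$, we find $K\le3d$ if $\gamma_0(d)$ is small. The bound for $D(\dot z_i)$ then reads $\sqrt n\,\|E[T(1\otimes\dot z_i)]\|\le c(d)\gamma$. Finally,
\[
\frac d{d\varphi}\Lambda_{Y_\varphi}(b)=-\sqrt n\sum_i(\tr\otimes\tau)\big(P(a_i\otimes\dot z_i)\big)=-\sqrt n\sum_i\tr\big(E[T(1\otimes\dot z_i)]\,\alpha_i\big).
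\]
This has modulus at most $c(d)\gamma$. Integration over $\varphi$ proves \eqref{gam}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Brown}]
With the notation \eqref{real}, put
\[
A(y)=\begin{pmatrix}z&f\\ g&1-J(y)\end{pmatrix},\qquad\begin{pmatrix}0&A(y)\\A(y)^*&0\end{pmatrix}=b-a\cdot y .
\]
Here $b$ is Hermitian and $a$ is a pencil. By monotone convergence, $\re\Lambda_{a\cdot y}(b+i\delta)$ decreases to $\log\Delta(A(y))$ as $\delta\downarrow0$, and likewise for $s$.

By \cite[Section 2]{HS}, the affiliated operators with $\tau\log^+|\cdot|<\infty$ form an algebra on which $\Delta$ is multiplicative, and unipotent triangular matrices over it have determinant $1$. Factoring $A(y)$ through its Schur complement therefore gives $\Delta(A(y))^{m(p)+1}=\Delta(z-p(y))$. The inequalities for determinants now follow from the definition of $\ve_n$.

For $\phi\in C_c^\infty(\C)$ they imply
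\[
\Big|\int\phi\,d\nu_{p(y)}-\int\phi\,d\nu_{p(s)}\Big|\le\frac{\delta_n}{2\pi}\|\nabla^2\phi\|_{L^1(\C)},
\]
and $\delta_n\to0$ by Theorem \ref{det}. This proves weak convergence. For the last statement take $x=(\sqrt2\re\zeta,\sqrt2\im\zeta)$ and $p(s)=(s_1+is_2)/\sqrt2$. Then $p(s)$ is a circular element, whose Brown measure is uniform on the unit disc \cite{HL}.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{theorem}[{\cite[Section 2]{BMS}, \cite{V00}}]\label{sub}
Let $\M_1,\M_2\supset B$ be von Neumann subalgebras of $\M$ which are free over $B$, and let $Z_l\in\M_l$ be self-adjoint. The maps $h_l(\omega)=G_{Z_l}(\omega)^{-1}-\omega$ satisfy $\im h_l\ge0$ on $\Hp$. There are holomorphic maps $\omega_1,\omega_2:\Hp\to\Hp$ with $\im\omega_l(b)\ge\im b$ and
\[
G_{Z_1}(\omega_1(b))=G_{Z_2}(\omega_2(b))=G_{Z_1+Z_2}(b)=(\omega_1(b)+\omega_2(b)-b)^{-1}.
\]
The point $\omega_1(b)$ is the unique fixed point in $\Hp$ of $\omega\mapsto h_2(h_1(\omega)+b)+b$. The conditional expectation of $(b-Z_1-Z_2)^{-1}$ onto $\M_1$ is $(\omega_1(b)-Z_1)^{-1}$.
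\end{theorem}

\begin{theorem}[{\cite[Section 15.1]{Ru}}]\label{proper}
A proper holomorphic map between connected open subsets of $\C^m$ is surjective. Its regular values are dense and all have the same finite number of preimages. Critical values have fewer preimages.
\end{theorem}

\begin{theorem}[Earle--Hamilton, \cite{EH}]\label{EH}
Let $\mathcal D$ be a non-empty bounded connected open subset of a complex Banach space. A holomorphic self-map of $\mathcal D$ whose image has positive distance from the complement of $\mathcal D$ has a unique fixed point.
\end{theorem}

\begin{theorem}[{Haagerup; see \cite[Chapter 7]{Pi}}]\label{Haa}
For bounded self-adjoint operators $a_i$ and $z_i$,
\[
\Big\|\sum_ia_i\otimes z_i\Big\|^2\le\Big\|\sum_ia_i\otimes\overline{a_i}\Big\|\,\Big\|\sum_iz_i\otimes\overline{z_i}\Big\|\le\Big\|\sum_ia_i\otimes\overline{a_i}\Big\|\,\Big\|\sum_iz_i^2\Big\| .
\]
\end{theorem}

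\begin{thebibliography}{99}

\bibitem{AEK} {\sc Ajanki, O., Erd\H os, L., and Kr\"uger, T.} Stability of the matrix Dyson equation and random matrices with correlations. {\em Probab. Theory Related Fields 173} (2019), 293--373.

\bibitem{BM} {\sc Banna, M., and Mai, T.} Berry--Esseen bounds for the multivariate $\mathcal B$-free CLT and operator-valued matrices. {\em Trans. Amer. Math. Soc. 376} (2023); arXiv:2105.02044.

\bibitem{BMS} {\sc Belinschi, S.~T., Mai, T., and Speicher, R.} Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem. {\em J. Reine Angew. Math. 732} (2017), 21--53.

\bibitem{BV95} {\sc Bercovici, H., and Voiculescu, D.} Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables. {\em Probab. Theory Related Fields 103} (1995), 215--222.

\bibitem{BZ} {\sc Bercovici, H., and Zhong, P.} The Brown measure of a sum of two free random variables, one of which is $R$-diagonal. Preprint (2022).

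\bibitem{CG08} {\sc Chistyakov, G.~P., and G\"otze, F.} Limit theorems in free probability theory. I. {\em Ann. Probab. 36} (2008), 54--90.

\bibitem{CG13} {\sc Chistyakov, G.~P., and G\"otze, F.} Asymptotic expansions in the CLT in free probability. {\em Probab. Theory Related Fields 157} (2013), 107--156.

\bibitem{CBG} {\sc Concetti, F., Belius, D., and Genovese, G.} Variational formula for the logarithmic potential of free additive convolutions. arXiv:2506.19064.

\bibitem{Dr} {\sc Drury, S.} Principal powers of matrices with positive definite real part. {\em Linear Multilinear Algebra 63} (2015), 296--301.

\bibitem{EH} {\sc Earle, C.~J., and Hamilton, R.~S.} A fixed point theorem for holomorphic mappings. In {\em Proc. Sympos. Pure Math. 16}, Amer. Math. Soc., 1970, pp.~61--65.

\bibitem{GR} {\sc G\"otze, F., and Reshetenko, A.} Asymptotic expansions in free limit theorems. arXiv:1408.1360.

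\bibitem{HL} {\sc Haagerup, U., and Larsen, F.} Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras. {\em J. Funct. Anal. 176} (2000), 331--367.

\bibitem{HS} {\sc Haagerup, U., and Schultz, H.} Brown measures of unbounded operators affiliated with a finite von Neumann algebra. {\em Math. Scand. 100} (2007), 209--263.

\bibitem{HRS} {\sc Helton, J.~W., Rashidi Far, R., and Speicher, R.} Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. {\em Int. Math. Res. Not.} (2007), rnm086.

\bibitem{JL} {\sc Jekel, D., and Liu, W.} An operad of non-commutative independences defined by trees. {\em Dissertationes Math. 553} (2020).

\bibitem{Kar07} {\sc Kargin, V.} Berry--Esseen for free random variables. {\em J. Theoret. Probab. 20} (2007), 381--395.

\bibitem{Kar26} {\sc Kargin, V.} Fuglede--Kadison determinants of shifted matrix semicircles. arXiv:2610.15180.

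\bibitem{MS26} {\sc Maejima, M., and Sakuma, N.} The Berry--Esseen estimate in the free central limit theorem. arXiv:2608.05866.

\bibitem{MS13} {\sc Mai, T., and Speicher, R.} Operator-valued and multivariate free Berry--Esseen theorems. arXiv:1202.2740.

\bibitem{MiSp} {\sc Mingo, J.~A., and Speicher, R.} {\em Free probability and random matrices}. Springer, 2017.

\bibitem{Pi} {\sc Pisier, G.} {\em Introduction to operator space theory}. Cambridge University Press, 2003.

\bibitem{Ru} {\sc Rudin, W.} {\em Function theory in the unit ball of $\C^n$}. Springer, 1980.

\bibitem{Sh99} {\sc Shlyakhtenko, D.} $A$-valued semicircular systems. {\em J. Funct. Anal. 166} (1999), 1--47.

\bibitem{Sp07} {\sc Speicher, R.} On the rate of convergence and Berry--Esseen type theorems for a multivariate free central limit theorem. arXiv:0712.2974.

\bibitem{V00} {\sc Voiculescu, D.} The coalgebra of the free difference quotient and free probability. {\em Int. Math. Res. Not.} (2000), no.~2, 79--106.

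\end{thebibliography}
\end{document}
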